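\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\BB}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Geodesic Laminations of Positive Entropy]
{Geodesic Laminations of Positive Entropy in Closed Hyperbolic Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

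\begin{abstract}
A geodesic lamination of a closed hyperbolic surface has entropy zero, Hausdorff dimension one and finitely many minimal components. We show that all three properties fail in every closed hyperbolic manifold of dimension $n\geq 3$. Each such manifold contains minimal geodesic laminations of positive entropy, and the supremum of their Hausdorff dimensions is at least $(n+4)/6$, and at least $5/4$ when $n=3$. A single lamination can contain a continuum of them. The construction confines the two ends of the leaves near orthogonal spheres at infinity, steers the holonomy, and treats the remaining crossings as obstacles to be avoided.
\end{abstract}

\maketitle

\section{Introduction and Results}

\subsection{Outline}
Let $M$ be a closed hyperbolic manifold of dimension $n$, with unit tangent bundle $SM$. A \emph{geodesic lamination} $\lambda\subset M$ is a nonempty closed set written as a disjoint union of complete simple geodesics, its \emph{leaves}. It is \emph{minimal} if every leaf is dense in it. Its \emph{entropy} $\ent(\lambda)$ is the topological entropy of the geodesic flow on the unit vectors tangent to the leaves. Throughout, $\dim$ denotes Hausdorff dimension.

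For $n=2$ laminations are thin. It is classical that
\begin{itemize}
\item[1.] the union of all of them is nowhere dense and has dimension one (Birman and Series \cite{BS}),
\item[2.] each has entropy zero (see \cite{BS,Fa}),
\item[3.] each has only finitely many minimal sublaminations (see \cite{CB}).
\end{itemize}

For $n\geq3$ laminations arise as stretch loci of optimal Lipschitz maps \cite{GK,DU} and in the study of horospherical orbit closures \cite{FLM}, but little is known about their size. Zeghib \cite{Ze} proved that a closed hyperbolic $3$-manifold has no continuous foliation by geodesics. The general existence results concern closed leaves. After work of Chinburg and Reid \cite{CR}, Adams, Hass and Scott \cite{AHS} and Kuhlmann \cite{Ku}, Luo and Markovi\'c \cite{LM} recently proved that most closed geodesics in $M$ are simple, which answers Problem 3.16 of Kirby's list; see also Han and Yang \cite{HY}. These results do not produce large laminations. Indeed, typical long closed geodesics equidistribute, so their limits cross everywhere.

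This leaves the question whether the theorem of Birman and Series has a counterpart for laminations in higher dimensions:
\begin{quote}
\emph{Can a geodesic lamination of a closed hyperbolic manifold of dimension $n\geq3$ have positive entropy, or dimension greater than one?}
\end{quote}
We know of no earlier example and of no earlier obstruction. We show that such laminations exist in \emph{every} $M$, with bounds that depend only on $n$. The results are stated in Section \ref{SecResults} and discussed in Section \ref{SecDiscussion}. All proofs are in Section \ref{SecProofs}.

\subsection{Large laminations}\label{SecResults}
For the rest of the paper $n\geq3$. Put
\[
q=\Big\lfloor\frac{n-1}{2}\Big\rfloor,\qquad h_n=\frac{q\,(n-2)}{4\,(n-2+q)}.
\]
Then $h_3=1/8$, and $h_n\geq (n-2)/12$ for all $n$.

\subsubsection{Entropy and dimension}
Our main result is the following.

\begin{theorem}\label{ThmMain}
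Let $M$ be a closed hyperbolic manifold of dimension $n\geq3$, and let $0\leq h<h'\leq h_n$. Then $M$ contains a minimal geodesic lamination $\lambda$ with
\[
h<\ent(\lambda)<h'\qquad\text{and}\qquad\dim\lambda>1+2h .
\]
\end{theorem}

Here $\dim\lambda$ is the dimension of $\lambda$ as a subset of $M$. Such a lamination has uncountably many leaves, none of them closed. Define the \emph{entropy spectrum} $\cS_M$ as the set of entropies of minimal geodesic laminations of $M$. For a surface it is $\{0\}$.

\begin{corollary}
The closure of $\cS_M$ contains $[0,h_n]$. The supremum of the dimensions of minimal geodesic laminations of $M$ is at least $(n+4)/6$, and at least $5/4$ if $n=3$.
\end{corollary}

\begin{remark}
Since $\dim\lambda\leq n$, the linear growth in $n$ is of the right order. We do not claim that the constant $h_n$ is optimal.
\end{remark}

\subsubsection{Structure}
Property 3 and the nowhere density in Property 1 fail as well, even for laminations of good regularity.

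\begin{theorem}\label{ThmStructure}
Let $M,h,h'$ be as in Theorem \ref{ThmMain}, and let $\delta_0>0$. There is a geodesic lamination $\Lambda\subset M$ with Lipschitz tangent line field that contains a continuum of pairwise disjoint minimal laminations $\lambda$, each satisfying the conclusion of Theorem \ref{ThmMain}. For each of them, the unit vectors tangent to $\lambda$ are $\delta_0$-dense in $SM$.
\end{theorem}

\subsection{The method and further discussion}\label{SecDiscussion}

\subsubsection{The method}
We count shadows as Weil does, and our confinement of endpoints resembles his \cite[Section 2.4.2]{We}. To prescribe exactly how a ray penetrates one obstacle, he confines its endpoint to a lower-dimensional sphere at infinity on which the prescription holds automatically. He then avoids all other obstacles within that sphere, by passing to their shadows and counting the shadows of each size \cite[Lemma 2.1, Proposition 2.2]{We}.

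Our leaves are concatenations of long geodesic loops that all run through one common segment, the \emph{junction}. There are two ways in which they might cross.

First, positive entropy forces leaves to merge, travel together for arbitrarily long times, and separate again. This gives infinitely many possible crossings at arbitrarily small angles. Two such leaves can cross only if the direction in which they merge, transported along their common part, is opposite to the direction in which they separate. We therefore confine the forward endpoints near one sphere and the backward endpoints near an orthogonal one. We also admit only those concatenations whose holonomy stays near the identity. All these crossings are then excluded at once.

Second, unrelated parts of the loops might cross. A long junction makes every strand exponentially thin, and we avoid these crossings by counting shadows.

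Several other ingredients are borrowed. Schroeder and Weil \cite{SW} treat the past of a geodesic as an obstacle for its future. Counting connections by mixing goes back to Margulis \cite{Ma}, and connections with prescribed holonomy are central in the work of Kahn and Markovi\'c \cite{KM}. The final selection uses the deletion method \cite{AS}. The simplicity of a typical closed geodesic \cite{LM} is closely related to our Lemma \ref{LemSelf}. We cannot quote it, because our loops are exponentially atypical.

\subsubsection{Some discussion}
\begin{itemize}
\item[1.] We do not know the value of $\sup\cS_M$, nor whether it depends on $M$.
\item[2.] We prove that $\cS_M$ is dense in an interval, but not that it contains one.
\item[3.] The control of holonomy uses that the geodesic flow acts conformally on horospheres. Variable negative curvature is not covered.
\end{itemize}

\section{Proofs}\label{SecProofs}

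Section \ref{SecBackground} fixes notation. In Section \ref{SecFramework} we give three conditions on a finite set of isometries and show that they yield a lamination. Section \ref{SecVerify} verifies the conditions, and Section \ref{SecConclusion} deduces the theorems.

\subsection{Background and notation in hyperbolic geometry}\label{SecBackground}
Write $M=\Gamma\backslash\HH^n$, with projection $\pi$, where $\HH^n=\R^{n-1}\times(0,\infty)$ and $o=(0,1)$. Let $G$ be the group of orientation preserving isometries and $\Gamma^+=\Gamma\cap G$. The hyperbolic distance satisfies
\begin{equation}\label{EqDist}
2\sinh\frac{d(p,p')}2=\frac{|p-p'|}{\sqrt{p_np'_n}} .
\end{equation}
The letters $C,c$ and the $O$-notation stand for positive constants that depend only on $M$. They do not change when $\Gamma$ is conjugated. There is $\tau>0$ with $d(p,\gamma p)\geq\tau$ for all $p$ and all $\gamma\in\Gamma\setminus\{1\}$. Comparing volumes gives
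\begin{equation}\label{EqOrbit}
\#\{\gamma\in\Gamma: d(p,\gamma p')\leq r\}\leq Ce^{(n-1)r}\qquad(p,p'\in\HH^n,\ r\geq0).
\end{equation}

We identify isometries with M\"obius maps of $\R^{n-1}\cup\{\infty\}$ and put
\[
\iota(z)=z/|z|^2,\qquad u_x(z)=z+x,\qquad v_y=\iota u_y\iota,\qquad a_t(z)=e^{-t}z .
\]
Then $\iota o=o$, $\iota a_t\iota=a_{-t}$, $a_tu_xa_{-t}=u_{e^{-t}x}$ and $a_tv_ya_{-t}=v_{e^ty}$. The vertical geodesic ending at $x$ is $c_x(s)=u_xa_so=(x,e^{-s})$. By \eqref{EqDist},
\[
d(c_x(s),c_{x'}(s))\leq e^s|x-x'|,\qquad d(u_xo,o)\leq|x|,\qquad d(v_yo,o)\leq|y| .
\]
From $v_y(z)=(z+|z|^2y)/(1+2\langle y,z\rangle+|y|^2|z|^2)$ we get
\begin{equation}\label{EqDv}
Dv_y(z)=I+O(|y||z|)\qquad(|y|,|z|\leq1/2).
\end{equation}

Every $g\in G$ with $g(0)\neq\infty$ has a unique expression
\[
g=u_x\,m\,a_t\,v_{-y},\qquad m\in SO(n-1).
\]
We write $x(g),m(g),t(g),y(g)$ for these coordinates and call $m(g)$ the \emph{holonomy}. Note that $x=g(0)$ and $Dg(0)=e^{-t}m$. The \emph{reverse} of $g$ is
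\[
\check g=\iota g^{-1}\iota=u_y\,m^{-1}a_t\,v_{-x}.
\]
If $t>0$, the \emph{segment} of $g$ is $I_g=c_x([0,t])$. Since $\iota c_y(t-s)=v_ya_{s-t}o$, we have
\begin{equation}\label{EqReverse}
c_x(s)=g\,\iota\,c_y(t-s).
\end{equation}
Thus replacing $(\Gamma,g)$ by $(\iota\Gamma\iota,\check g)$ exchanges $x$ with $y$ and reverses the direction of the segment. We call this operation \emph{reversal}.

The next formula governs crossings at small angles.

\begin{lemma}\label{LemFormula}
Let $\alpha$ be the geodesic from $\iota\zeta$ to $\xi$, where $\xi,\zeta\in\R^{n-1}$ and $|\xi|,|\zeta|<1$. Then
\[
\sinh d(a_so,\alpha)=\frac{|e^s\xi+e^{-s}\zeta|}{\sqrt{1-2\langle\xi,\zeta\rangle+|\xi|^2|\zeta|^2}}\qquad(s\in\R).
\]
\end{lemma}

\begin{proof}
Applying $a_{-s}$ replaces $(\xi,\zeta)$ by $(e^s\xi,e^{-s}\zeta)$ and preserves the denominator. So it suffices to compute $d(o,\alpha)$ for arbitrary endpoints. If these subtend the angle $\varphi$ at $o$, then $\cosh d(o,\alpha)=1/\sin(\varphi/2)$. The formula for the chordal metric gives
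\[
\cosh^2d(o,\alpha)=\frac{(1+|\xi|^2)(1+|\iota\zeta|^2)}{|\xi-\iota\zeta|^2}
=\frac{(1+|\xi|^2)(1+|\zeta|^2)}{1-2\langle\xi,\zeta\rangle+|\xi|^2|\zeta|^2},
\]
and the last expression also holds for $\zeta=0$ by continuity. Now subtract $1$.
\end{proof}

\subsection{The setting and the abstract criterion}\label{SecFramework}

\subsubsection{The setting}
Fix $\eta=1/100$, two orthogonal subspaces $E_+,E_-\subset\R^{n-1}$ of dimension $q$, and a finite set $V\subset SO(n-1)$ that is $\eta$-dense in the operator norm. Everything else depends on one parameter $U$, always assumed sufficiently large. Put
\begin{equation}\label{EqParam}
\begin{gathered}
\beta=\sqrt U,\qquad R=\frac{qU}{n-2}+2\beta,\qquad \ell=U+R+\beta,\qquad P=\ell+U,\\
W=2R+2\beta,\qquad L=2P+W,\qquad\rho=e^{-\ell},\qquad\e=U\rho .
\end{gathered}
\end{equation}
Our loops will have length about $L$. From either end, a loop follows the junction up to time $\ell$ and is prescribed up to time $P$. Its middle part, of length $W$, is chosen at random. Since $2q\geq n-2$, we have
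\begin{equation}\label{EqParam2}
W\geq U+6\beta,\qquad\e\leq e^{-U-2\beta},\qquad\lim_{U\to\infty}\frac{qU}{L}=h_n .
\end{equation}

Let $\cA=\{1,\dots,N\}\times V$. We consider families $(g_a)_{a\in\cA}$ in $\Gamma^+$ with the following properties.
\begin{itemize}
\item[(C1)] There are points $z_a^\pm\in E_\pm$ with $|z_a^\pm|\leq\rho/2$ and $|z_a^\pm-z_b^\pm|\geq e^{-P}$ for $a\neq b$, such that
\[
|x(g_a)-z_a^+|\leq\eta e^{-P},\qquad|y(g_a)-z_a^-|\leq\eta e^{-P},\qquad|t(g_a)-L|\leq\eta .
\]
\item[(C2)] If $a=(i,\mu)$, then $\|m(g_a)-\mu\|\leq\eta$.
\item[(C3)] If $a,b\in\cA$, $\gamma\in\Gamma$ and $d(I_{g_a},\gamma I_{g_b})\leq\e$, then $\{1,g_a\}\cap\{\gamma,\gamma g_b\}\neq\emptyset$.
\end{itemize}
Condition (C3) says that two lifted segments come close only if they share a junction.

Let $T$ be the left shift on $\cA^\Z$. The \emph{suspension} of a subshift $\Omega$ under a positive continuous function $r$ is the quotient of $\Omega\times\R$ by $(\omega,s+r(\omega))\sim(T\omega,s)$.

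\begin{proposition}\label{PropCriterion}
Assume \textup{(C1)--(C3)}. There are a subshift $\Omega\subset\cA^\Z$, a continuous function $r:\Omega\to[L-1,L+1]$, and unit speed geodesics $\alpha_\omega:\R\to\HH^n$ depending continuously on $\omega\in\Omega$, with the following properties.
\begin{itemize}
\item[(i)] The projection $\Omega\to\{1,\dots,N\}^\Z$ is onto.
\item[(ii)] The map $(\omega,s)\mapsto\pi\alpha_\omega(s)$ induces a homeomorphism from the suspension onto a geodesic lamination $\Lambda$ with Lipschitz line field.
\item[(iii)] If $\omega_k\neq\omega'_k$ and $s\in[0,1]$, then $\sinh d(\alpha_\omega(s),\alpha_{\omega'})\geq c\,e^{-P-|k|(L+1)}$.
\item[(iv)] $d(a_so,\alpha_\omega)\leq Ce^{-\beta}$ whenever $|s|\leq\ell-\beta$.
\end{itemize}
\end{proposition}

The proof takes up the rest of Section \ref{SecFramework}.

\subsubsection{Steering the holonomy}
Let $\BB=\{z\in\R^{n-1}:|z|\leq\rho\}$. If $x(g),y(g)\in\BB$, then \eqref{EqDv} gives
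\begin{equation}\label{EqDg}
Dg(z)=e^{-t(g)}m(g)\,\big(I+O(\rho^2)\big)\qquad(z\in\BB).
\end{equation}
By (C1), the maps $g_a$ and $\check g_a$ are therefore contractions of $\BB$, with
\begin{equation}\label{EqImages}
g_a(\BB)\subset B(z_a^+,2\eta e^{-P})\subset\BB,\qquad\check g_a(\BB)\subset B(z_a^-,2\eta e^{-P})\subset\BB .
\end{equation}
For a word $w=w_1\cdots w_k$ in the alphabet $\cA$, put $g_w=g_{w_1}\cdots g_{w_k}$, $m(w)=m(g_w)$ and $t(w)=t(g_w)$. The empty word gives the identity. We have $\check g_w=\check g_{w_k}\cdots\check g_{w_1}$, so $x(g_w)=g_w(0)$ and $y(g_w)=\check g_w(0)$ both lie in $\BB$. Hence \eqref{EqDg} holds for $g_w$ and $\check g_w$, with a constant independent of the length of $w$. The chain rule at $0$ now gives, for all words $w,w'$,
\begin{equation}\label{EqQuasi}
m(ww')=m(w)m(w')+O(\rho^2),\qquad t(ww')=t(w)+t(w')+O(\rho^2).
\end{equation}
In particular $t(w)\leq k(L+1)$ if $w$ has $k$ letters. Define the subshift
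\[
\Omega=\{\omega\in\cA^\Z:\ \|m(w)-I\|\leq7\eta\text{ for every finite block $w$ of consecutive letters of }\omega\}.
\]

\begin{lemma}\label{LemSteer}
The projection $\Omega\to\{1,\dots,N\}^\Z$ is onto.
\end{lemma}

\begin{proof}
Let $i_1,\dots,i_k$ be given. We choose letters $(i_j,\mu_j)$ one after another. If $w$ is the word chosen so far, take $\mu_j\in V$ within $\eta$ of $m(w)^{-1}$. By (C2) and \eqref{EqQuasi}, every prefix of the resulting word has holonomy within $2\eta+O(\rho^2)\leq3\eta$ of $I$.

Any block $w'$ of this word occurs in a prefix $ww'$. By \eqref{EqQuasi},
\[
\|m(w')-I\|=\|m(w)m(w')-m(w)\|\leq6\eta+O(\rho^2)\leq7\eta .
\]
Apply this to longer and longer central blocks of a given bi-infinite sequence, and pass to a limit by compactness.
\end{proof}

\subsubsection{The leaves}
For $\omega\in\Omega$ define points of $\BB$ by
\[
X(\omega)=\lim_{k\to\infty}g_{\omega_0}\cdots g_{\omega_k}(0),\qquad Y(\omega)=\lim_{k\to\infty}\check g_{\omega_{-1}}\cdots\check g_{\omega_{-k}}(0).
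\]
Write $X,Y$ for these points and put
\[
\tilde Y=v_{-X}(Y),\qquad f_\omega=u_Xv_{\tilde Y},\qquad\alpha_\omega(s)=f_\omega a_so .
\]
Then $|\tilde Y|\leq2\rho$, $f_\omega(0)=X$ and $f_\omega(\infty)=\iota Y$. So $\alpha_\omega$ runs from $\iota Y$ to $X$, and (iv) follows from Lemma \ref{LemFormula}.

Let $g=g_{\omega_0}$, $x=x(g)$ and $t=t(g)$. Since $X(\omega)=gX(T\omega)$ and $Y(T\omega)=\check gY(\omega)$, there is a continuous function $r$ with
\begin{equation}\label{EqShift}
\alpha_\omega(s+r(\omega))=g\,\alpha_{T\omega}(s)\qquad(s\in\R).
\end{equation}
We have $\alpha_\omega(s)=u_Xa_sv_{e^{-s}\tilde Y}o$, and $|X-x|\leq2e^{-t}\rho$ by \eqref{EqDg}. Therefore
\[
d(\alpha_\omega(0),o)\leq3\rho,\qquad d(\alpha_\omega(s),c_x(s))\leq4\rho\quad(0\leq s\leq t).
\]
By \eqref{EqReverse} we also have $d(c_x(t),go)\leq\rho$. It follows that $d(\alpha_\omega(t),g\alpha_{T\omega}(0))\leq8\rho$, that is, $|r(\omega)-t|\leq8\rho$. So $r$ takes values in $[L-1,L+1]$, and
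\begin{equation}\label{EqNear}
\alpha_\omega([0,r(\omega)])\text{ lies within distance $12\rho$ of }I_{g_{\omega_0}}.
\end{equation}

The next lemma shows that leaves through a common junction never meet, however long they travel together.

\begin{lemma}\label{LemSkew}
For $\omega,\omega'\in\Omega$ there are $\xi,\zeta\in\R^{n-1}$ such that for all $s\in\R$
\begin{equation}\label{EqSkew}
\tfrac14\big(e^s|\xi|+e^{-s}|\zeta|\big)\leq\sinh d(\alpha_\omega(s),\alpha_{\omega'})\leq2\big(e^s|\xi|+e^{-s}|\zeta|\big).
\end{equation}
If $\omega_k\neq\omega_k'$, then $\max(|\xi|,|\zeta|)\geq\frac12e^{-P-|k|(L+1)}$.
\end{lemma}

\begin{proof}
Let $X',Y'$ belong to $\omega'$. The geodesic $f_\omega^{-1}\alpha_{\omega'}$ runs from $\iota\zeta$ to $\xi$, where
\[
\xi=v_{-\tilde Y}(X'-X),\qquad\zeta=v_{-X}(Y')-v_{-X}(Y).
\]
By \eqref{EqDv}, $\xi=(I+O(\rho^2))(X'-X)$ and $\zeta=(I+O(\rho^2))(Y'-Y)$.

If $\omega$ and $\omega'$ agree at all indices $\geq0$, then $\xi=0$. Otherwise let $k\geq0$ be the first index at which they differ. Put $w=\omega_0\cdots\omega_{k-1}$ and $b=z^+_{\omega'_k}-z^+_{\omega_k}\in E_+$, so that $|b|\geq e^{-P}$. Then $X=g_w(Z)$ and $X'=g_w(Z')$ with $Z,Z'\in\BB$, and \eqref{EqImages} gives $|Z'-Z-b|\leq4\eta|b|$.

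Integrate \eqref{EqDg} for $g_w$ along $[Z,Z']$ and use $\|m(w)-I\|\leq7\eta$. This gives $e^{t(w)}\xi=Q(Z'-Z)$ for a matrix $Q$ with $\|Q-I\|\leq8\eta$. Hence
\[
|e^{t(w)}\xi-b|\leq13\eta|b| .
\]
So $\xi$ makes an angle less than $10^\circ$ with $E_+$, and $|\xi|\geq\frac12e^{-P-k(L+1)}$.

The same argument applies to the negative indices, with $\check g_w$ in place of $g_w$, because $m(\check g_w)=m(w)^{-1}$. It shows that $\zeta$ is zero or makes an angle less than $10^\circ$ with $E_-$. It also gives the stated lower bound when $k<0$.

As $E_+\perp E_-$, we conclude that $|\langle\xi,\zeta\rangle|\leq\frac12|\xi||\zeta|$. Therefore
\[
|e^s\xi+e^{-s}\zeta|\geq\tfrac12\big(e^s|\xi|+e^{-s}|\zeta|\big).
\]
The denominator in Lemma \ref{LemFormula} is $1+O(\rho^2)$, and \eqref{EqSkew} follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropCriterion}]
We have proved (i) and (iv), and (iii) follows from Lemma \ref{LemSkew}. By \eqref{EqShift}, the map in (ii) is well defined and continuous on the suspension, which is compact.

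Take two points of the suspension whose images are at distance $d_0\leq\rho$ in $M$. Represent them by $(\omega,s)$ and $(\omega',s')$ with $0\leq s<r(\omega)$ and $0\leq s'<r(\omega')$. Choose $\gamma\in\Gamma$ with $d(\alpha_\omega(s),\gamma\alpha_{\omega'}(s'))=d_0$. By \eqref{EqNear},
\[
d(I_{g_{\omega_0}},\gamma I_{g_{\omega'_0}})\leq25\rho\leq\e .
\]
So by (C3) one of $1,g_{\omega_0}$ equals one of $\gamma,\gamma g_{\omega_0'}$. On the other hand, \eqref{EqShift} gives
\[
\alpha_\omega(s)=g_{\omega_0}\alpha_{T\omega}(s-r(\omega)),\qquad\gamma\alpha_{\omega'}(s')=\gamma g_{\omega'_0}\alpha_{T\omega'}(s'-r(\omega')).
\]
We may therefore cancel the common group element. The two points then have representatives, which we again call $(\omega,s)$ and $(\omega',s')$, with
\[
d(\alpha_\omega(s),\alpha_{\omega'}(s'))=d_0 .
\]

If $d_0=0$, Lemma \ref{LemSkew} gives $\omega=\omega'$, and then $s=s'$. So the map is injective, and its image $\Lambda$ is a compact disjoint union of simple geodesics.

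For general $d_0\leq\rho$, \eqref{EqSkew} shows that $\alpha_\omega(s\pm1)$ lie within $Cd_0$ of $\alpha_{\omega'}$. The two tangent lines are then at distance $O(d_0)$, so the line field is Lipschitz.
\end{proof}

\subsection{Verification of the conditions}\label{SecVerify}
We now prove the following.

\begin{proposition}\label{PropExist}
Let $\delta_0>0$ and let $U$ be large. After conjugating $\Gamma$, there is a family satisfying \textup{(C1)--(C3)} with $N\geq ce^{qU}$. Moreover, the vectors tangent to $\{a_so:|s|\leq\ell-\beta-1\}$ project to a $\delta_0/2$-dense subset of $SM$.
\end{proposition}

\subsubsection{Shadows of obstacles}
Part (a) of the next lemma concerns a fixed obstacle. In part (b) the obstacle is an earlier piece of the ray itself.

\begin{lemma}\label{LemShadow}
Let $0<\delta\leq\min(\tau/2,1)$, let $j\leq k$ be integers, and let $D\subset\R^{n-1}$ be a ball of radius $e^{-k}$.
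\begin{itemize}
\item[(a)] Let $J$ be a geodesic segment of length at most $1$. The set of $x\in D$ with $d(c_x([k,k+1]),\Gamma J)\leq\delta$ lies within $C\delta e^{-k}$ of a union of at most $C$ affine lines.
\item[(b)] Consider the set of $x\in D$ for which $d(\gamma c_x(s),c_x(s'))\leq\delta$ for some $\gamma\in\Gamma\setminus\{1\}$, $s\in[j,j+1]$ and $s'\in[k,k+1]$ with $s\leq s'$. It can be covered by $C/\delta$ balls of radius $\delta e^{-k}$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $x_0$ be the centre of $D$. For $i\in\{j,k\}$ and $x\in D$, the segment $c_x([i,i+1])$ lies within distance $2$ of $c_{x_0}(i)$. By \eqref{EqOrbit}, at most $C$ elements $\gamma$ are relevant in either part.

For (a), the vertical projection of $\gamma J$ lies in an affine line. By \eqref{EqDist}, $x$ is within $C\delta e^{-k}$ of that line.

For (b), we have $\tau\leq d(c_x(s),\gamma c_x(s))\leq s'-s+\delta$, so $s'-s\geq\tau/2$. Round $s$ down to $s_0\in j+\delta\Z$. Then $d(\gamma c_x(s_0),c_x(s'))\leq2\delta$ and $s'-s_0\geq\tau/2$.

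There are at most $C/\delta$ pairs $(\gamma,s_0)$. Suppose $x_1,x_2$ share such a pair, with later times $s_1',s_2'$. Put $\Delta=|x_1-x_2|$ and $\bar s=(s_1'+s_2')/2$. Since $\gamma$ is an isometry,
\[
d(c_{x_1}(s_1'),c_{x_2}(s_2'))\leq d(c_{x_1}(s_0),c_{x_2}(s_0))+4\delta\leq8 .
\]
Apply the function $2\sinh(\cdot/2)$, which is Lipschitz on $[0,8]$. By \eqref{EqDist} we get
\[
\Delta e^{\bar s}\leq\Delta e^{s_0}+C\delta\leq e^{-\tau/2}\Delta e^{\bar s}+C\delta .
\]
Hence $\Delta\leq C\delta e^{-k}$, which proves (b).
\end{proof}

\subsubsection{The junction}
Apply Lemma \ref{LemShadow}(b) with $\delta=3e^{-\beta}$, for all $0\leq j\leq k\leq2\ell$, to a cover of the unit ball by $Ce^{(n-1)k}$ balls of radius $e^{-k}$. Outside a set of $x$ of Lebesgue measure $O(\ell^2e^{-(n-2)\beta})=o(1)$, the segment $c_x([0,2\ell])$ is at distance more than $3e^{-\beta}$ from its other $\Gamma$-translates.

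By ergodicity of the geodesic flow, the ray $c_x$ equidistributes in $SM$ for almost every $x$, since this property depends only on the endpoint of a ray. As $\beta=o(\ell)$, the vectors tangent to $c_x([\beta+1,2\ell-\beta-1])$ are $\delta_0/2$-dense in $SM$ for all $x$ in the unit ball outside a set of measure $o(1)$.

Choose $x$ with both properties and conjugate $\Gamma$ by $u_xa_\ell$. Then the density statement of Proposition \ref{PropExist} holds, and the junction $\sigma=\{a_so:|s|\leq\ell\}$ satisfies
\begin{equation}\label{EqJunction}
d(\sigma,\gamma\sigma)>3e^{-\beta}\qquad(\gamma\in\Gamma\setminus\{1\}).
\end{equation}

\subsubsection{Random loops}
Given $z^\pm\in\R^{n-1}$ and $\mu\in SO(n-1)$, let $\cC(z^+,z^-,\mu)$ be the finite set of $g\in\Gamma^+$ with
\[
|x(g)-z^+|\leq\eta e^{-P},\quad|y(g)-z^-|\leq\eta e^{-P},\quad|t(g)-L|\leq\eta,\quad\|m(g)-\mu\|\leq\eta .
\]

\begin{lemma}\label{LemCount}
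The set $\cC=\cC(z^+,z^-,\mu)$ is nonempty. Let $g$ be uniformly distributed in it. If $D,D'$ are balls of radii $e^{-P-s},e^{-P-s'}$, where $s,s'\geq0$ and $s+s'\leq W$, then
\begin{equation}\label{EqSpread}
\PP\big(x(g)\in D,\ y(g)\in D'\big)\leq Ce^{-(n-1)(s+s')} .
\end{equation}
\end{lemma}

Taking $s'=0$ and $D'=B(z^-,e^{-P})$ gives the corresponding bound for $x(g)$ alone.

\begin{proof}
We first show that $\#\cC\geq ce^{(n-1)W}$. Put $f=u_{z^+}a_P$, $f'=v_{z^-}a_{-P}$ and $A=\mu a_W$. We have
\begin{equation}\label{EqConj}
f\,(u_x\,m\,a_t\,v_{-y})\,f'^{-1}=u_{z^++e^{-P}x}\;m\;a_{t+2P}\;v_{-z^--e^{-P}y}.
\end{equation}
Fix a small, symmetric, relatively compact open neighbourhood $\cO$ of $1$ in $G$, independent of $U$ and $\mu$. If $\cO$ is small enough, every element of $\cO A\cO$ has coordinates with $|x|,|y|,|t-W|,\|m-\mu\|\leq\eta$. To see this, evaluate the element, its derivative and its reverse at $0$. By \eqref{EqConj}, every $\gamma\in\Gamma^+$ with $f\cO A\cap\gamma f'\cO\neq\emptyset$ belongs to $\cC$.

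The right action of $G$ on $\Gamma^+\backslash G$ is mixing \cite{HM}. By compactness, there is a finite collection of nonempty open sets such that every set $\Gamma^+f\cO$, $f\in G$, contains one of them. So for large $W$, uniformly in $f,f',\mu$,
\[
c\leq\vol(\Gamma^+f\cO A\cap\Gamma^+f'\cO)\leq\sum_{\gamma\in\cC}\vol(f\cO A\cap\gamma f'\cO).
\]
If $fb_1A$ and $fb_2A$ lie in the same term, then $b=b_1^{-1}b_2$ lies in $\cO^2\cap A\cO^2A^{-1}$, so that $|b(0)|\leq Ce^{-W}$. The set of such $b\in\cO^2$ has Haar measure $O(e^{-(n-1)W})$, because $b\mapsto b(0)$ is a submersion. This bounds each term and proves the lower bound for $\#\cC$.

Now let $x_0,y_0$ be the centres of $D,D'$, and put $p=u_{x_0}a_{P+s}o$ and $p'=v_{y_0}a_{-P-s'}o$. If $g\in\cC$ has $x(g)\in D$ and $y(g)\in D'$, then
\[
a_{-P-s}u_{-x_0}\;g\;v_{y_0}a_{-P-s'}=u_{x_1}\,m(g)\,a_{t(g)-2P-s-s'}\,v_{y_1}\qquad\text{with }|x_1|,|y_1|\leq1 .
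\]
Hence $d(p,gp')\leq W-s-s'+3$. By \eqref{EqOrbit} there are at most $Ce^{(n-1)(W-s-s')}$ such $g$, and \eqref{EqSpread} follows.
\end{proof}

\subsubsection{Avoiding the remaining crossings}
Let $g$ be uniformly distributed in $\cC(z^+,z^-,\mu)$, with coordinates $x,y,t$. The \emph{core} of $I_g$ is
\[
I_g^\circ=c_x([\ell-\beta,\ t-\ell+\beta]).
\]
Reversal preserves the core and the estimate \eqref{EqSpread}. So any bound proved below for $x$ has a counterpart for $y$.

We will use the following consequence of Lemma \ref{LemShadow}(a). Let $J$ be a geodesic segment of length at most $L+1$. Let $k\geq\ell-\beta-1$ be an integer, and put $k_+=\max(k-P,0)$. Let $\delta>0$ be such that $\vartheta=\delta e^{U+\beta}\leq1$. Then
\begin{equation}\label{EqCover}
\begin{gathered}
\{x\in B(z^+,e^{-P}):\ d(c_x([k,k+1]),\Gamma J)\leq\delta\}\\
\text{is covered by $CL\,\vartheta^{-1}e^{(n-1)k_+}$ balls of radius $\vartheta e^{-P-k_+}$.}
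\end{gathered}
\end{equation}
Indeed, cover $B(z^+,e^{-P})$ by $Ce^{(n-1)k_+}$ balls of radius $e^{-P-k_+}\leq e^{-k}$. In each of them the set lies within $C\delta e^{-k}$ of $CL$ lines. Since $P+k_+-k\leq U+\beta+1$, we have $\delta e^{-k}\leq3\vartheta e^{-P-k_+}$, and \eqref{EqCover} follows.

Put $\theta=\e e^{U+\beta}=Ue^{-R}$. By \eqref{EqParam},
\begin{equation}\label{EqTheta}
\theta^{n-2}\leq U^{n-2}e^{-qU-2\beta}.
\end{equation}

\begin{lemma}\label{LemPair}
For every geodesic segment $J$ of length at most $L+1$,
\[
\PP\big(d(I_g^\circ,\Gamma J)\leq\e\big)\leq CL^2\theta^{n-2}=o(e^{-qU}).
\]
\end{lemma}

\begin{proof}
By reversal it suffices to treat points $c_x(s)$ with $\ell-\beta\leq s\leq t/2$. For $k=\lfloor s\rfloor$ we have $k_+\leq W/2+1$. Since $R\leq W/2$, it follows that $\theta e^{-k_+}\geq e^{-W}$. So \eqref{EqSpread} applies to the balls in \eqref{EqCover} with $\delta=\e$, and each has probability at most $C(\theta e^{-k_+})^{n-1}$. Sum over these balls and over the $O(L)$ values of $k$, and use \eqref{EqTheta}.
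\end{proof}

\begin{lemma}\label{LemSelf}
The probability that $d(I_g^\circ,\gamma I_g)\leq\e$ for some $\gamma\in\Gamma\setminus\{1\}$ tends to $0$ as $U\to\infty$, uniformly in $z^\pm$ and $\mu$.
\end{lemma}

\begin{proof}
If the event occurs, there are $0\leq s\leq s'\leq t$ and $\gamma\neq1$ with $d(\gamma c_x(s),c_x(s'))\leq\e$, and at least one of $c_x(s),c_x(s')$ lies in the core. We distinguish three cases.

\smallskip
\emph{Case 1: $s'\leq P+W-\beta$.} Here $s'\geq\ell-\beta$. Fix $j=\lfloor s\rfloor$ and $k=\lfloor s'\rfloor$; there are $O(L^2)$ choices.

Suppose $k\geq P$. Cover $B(z^+,e^{-P})$ by $Ce^{(n-1)(k-P)}$ balls of radius $e^{-k}$, and apply Lemma \ref{LemShadow}(b) with $\delta=e^{-\beta}\geq\e$. Then $x$ lies in one of $Ce^{(n-1)(k-P)+\beta}$ balls of radius $e^{-k-\beta}\geq e^{-P-W}$. By \eqref{EqSpread} this has probability $O(e^{-(n-2)\beta})$.

Suppose $k<P$. Apply Lemma \ref{LemShadow}(b) with $\delta=\e$ to $B(z^+,e^{-k})$. Since $\e e^{-k}\leq3\theta e^{-P}$, the point $x$ lies in one of $C/\e$ balls of radius $\theta e^{-P}$. By \eqref{EqSpread}, \eqref{EqTheta} and $q\geq1$, this has probability at most
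\[
C\theta^{n-1}/\e=C\theta^{n-2}e^{U+\beta}\leq CU^{n-2}e^{-\beta}.
\]
As $L=O(U)$ and $\beta=\sqrt U$, the sum over $j$ and $k$ is $o(1)$.

\smallskip
\emph{Case 2: $t-s\leq P+W-\beta$.} This is Case 1 after reversal.

\smallskip
\emph{Case 3: neither inequality holds.} Then $s$ and $t-s'$ are both less than $P+\beta+1$. By reversal we may assume that $c_x(s)$ lies in the core, so that $s\geq\ell-\beta$.

Cover $B(z^-,e^{-P})$ by $Ce^{(n-1)(U+3\beta)}$ balls $D'$ of radius $e^{-P-U-3\beta}$. Suppose $y\in D'$, and let $y_0$ be the centre of $D'$. By \eqref{EqReverse}, the point $c_x(s')$ lies within $3e^{-U-2\beta}$ of $gJ$, where $J=\iota c_{y_0}([0,L])$. This segment $J$ depends only on $D'$. Since $g\in\Gamma$, \eqref{EqParam2} gives
\[
d(c_x(s),\Gamma J)\leq4e^{-U-2\beta}.
\]
Apply \eqref{EqCover} with $k=\lfloor s\rfloor$ and $\vartheta=4e^{-\beta}$. Here $k_+\leq\beta+1$, so by \eqref{EqParam2}
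\[
\big(k_++\log(1/\vartheta)\big)+(U+3\beta)\leq U+5\beta+1\leq W .
\]
Thus \eqref{EqSpread} applies jointly to $D'$ and to each ball $D$ of the cover \eqref{EqCover}. Summing over $D$, $D'$ and $k$ gives a total probability $O(L^2\vartheta^{n-2})=o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PropExist}]
We have $\rho e^P=e^U$. So for $N=\lfloor c_0e^{qU}\rfloor$, with a small constant $c_0>0$, each of the balls $E_\pm\cap B(0,\rho/2)$ contains $2N|V|$ points $z_i^\pm$ at mutual distances at least $e^{-P}$. Assign to each index $i$ an element $\mu_i\in V$, using each element $2N$ times. Choose $g_i\in\cC(z_i^+,z_i^-,\mu_i)$ uniformly and independently.

Call $i$ \emph{spoiled} if $I^\circ_{g_i}$ is within $\e$ of $\Gamma I_{g_j}$ for some $j\neq i$, or of $\gamma I_{g_i}$ for some $\gamma\neq1$. Apply Lemma \ref{LemPair} conditionally on each $g_j$, and Lemma \ref{LemSelf}. They show that every index is spoiled with probability $o(1)$. So for some outcome at most $N$ indices are spoiled. For each $\mu\in V$ keep $N$ unspoiled indices with $\mu_i=\mu$, and label them by $\{1,\dots,N\}\times\{\mu\}$. Conditions (C1) and (C2) hold by construction.

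To check (C3), suppose $p\in I_{g_a}$ and $p'\in I_{g_b}$ satisfy $d(p,\gamma p')\leq\e$. There is nothing to prove if $\gamma=1$. Otherwise neither $p$ nor $p'$ lies in the core of its segment, since $a$ and $b$ are unspoiled.

For $0\leq s\leq\ell-\beta$ and $|x|\leq\rho$ we have $d(c_x(s),a_so)\leq e^{-\beta}$. Together with \eqref{EqReverse} and $\iota\sigma=\sigma$, this shows that $p$ lies within $e^{-\beta}$ of $\gamma_1\sigma$ for some $\gamma_1\in\{1,g_a\}$. Likewise $\gamma p'$ lies within $e^{-\beta}$ of $\gamma_2\sigma$ for some $\gamma_2\in\{\gamma,\gamma g_b\}$. Then $d(\gamma_1\sigma,\gamma_2\sigma)\leq3e^{-\beta}$, and \eqref{EqJunction} gives $\gamma_1=\gamma_2$.
\end{proof}

\subsection{Proof of Theorems \ref{ThmMain} and \ref{ThmStructure} (Entropy and dimension)}\label{SecConclusion}
We use two results from symbolic dynamics.
\begin{itemize}
\item[1.] For $0<H<\log N$ there is a minimal subshift of $\{1,\dots,N\}^\Z$ with topological entropy $H$ (Grillenberger \cite{Gr}).
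\item[2.] Let $\nu$ be an ergodic shift-invariant probability measure on sequences over a finite alphabet, with entropy $h(\nu)$. Let $[\omega]_k$ be the set of sequences that agree with $\omega$ on $[-k,k]$. Then $-\frac1{2k}\log\nu([\omega]_k)\to h(\nu)$ for $\nu$-almost every $\omega$. This is the two-sided Shannon--McMillan--Breiman theorem; see \cite{Li}.
\end{itemize}

Fix $h<h_1<h_2<h'$ and take $U$ large. Let $\Omega$ and $\Lambda$ be given by Propositions \ref{PropExist} and \ref{PropCriterion}. Since $N\geq ce^{qU}$ and $h_2<h_n$, \eqref{EqParam2} gives $h_2L<\log N$.

For each $H\in[h_1L,h_2L]$ choose a minimal subshift $\Sigma_H\subset\{1,\dots,N\}^\Z$ of entropy $H$. By Proposition \ref{PropCriterion}(i), its preimage in $\Omega$ is nonempty. Let $\Omega_H$ be a minimal subset of this preimage. It projects onto $\Sigma_H$ and is contained in $\Sigma_H\times V^\Z$, so
\[
H\leq h_{\rm top}(\Omega_H)\leq H+\log|V| .
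\]
Let $\lambda_H\subset\Lambda$ be the image of the suspension of $\Omega_H$. It is a minimal geodesic lamination. Distinct minimal subshifts are disjoint, so the laminations $\lambda_H$ are pairwise disjoint by Proposition \ref{PropCriterion}(ii). By (iv) and Proposition \ref{PropExist}, the unit vectors tangent to $\lambda_H$ are $\delta_0$-dense in $SM$ when $U$ is large.

\smallskip
\emph{Entropy.} The unit vectors tangent to $\lambda_H$ form two copies of the suspension flow, one of them with time reversed. Since $L-1\leq r\leq L+1$, Abramov's formula and the variational principle give, for large $U$,
\[
h<\frac{H}{L+1}\leq\ent(\lambda_H)\leq\frac{H+\log|V|}{L-1}<h' .
\]

\smallskip
\emph{Dimension.} Let $\nu$ be an ergodic measure of maximal entropy on the subshift $\Omega_H$, so that $h(\nu)\geq H$. Let $\hat\nu$ be the image in $\HH^n$ of $\nu\times\mathrm{Leb}|_{[0,1]}$ under $(\omega,s)\mapsto\alpha_\omega(s)$.

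Let $s\in[0,1]$ and let $\delta>0$ be small. Suppose that $\alpha_{\omega'}$ meets the ball $B(\alpha_\omega(s),\delta)$. By Proposition \ref{PropCriterion}(iii), $\omega'\in[\omega]_k$ for
\[
k=\Big\lfloor\frac{\log(1/\delta)}{L+1}\Big\rfloor-k_0,
\]
where $k_0$ does not depend on $\omega$, $\omega'$, $s$ or $\delta$. A geodesic meets the ball in a segment of length at most $2\delta$, so
\[
\hat\nu\big(B(\alpha_\omega(s),\delta)\big)\leq2\delta\,\nu([\omega]_k).
\]
By the second result above, the lower local dimension of $\hat\nu$ is almost everywhere at least $1+2H/(L+1)$. The projection $\pi$ is a local isometry and maps the support of $\hat\nu$ into $\lambda_H$. The mass distribution principle now yields
\[
\dim\lambda_H\geq1+\frac{2H}{L+1}>1+2h .
\]
This proves both theorems. \qed

\end{document}
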